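\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\MA}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Grace--Walsh--Szeg\H{o} theorems for shuffles]{Grace--Walsh--Szeg\H{o} Theorems for\\ Transposition Shuffles and Conjugacy Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By the Grace--Walsh--Szeg\H{o} theorem, the average of a stable multi-affine polynomial over all permutations of its variables is stable. We ask which other elements of the group algebra of the symmetric group preserve stability. We find all those supported on the identity and the transpositions, and hence all symmetric exclusion chains in discrete time that preserve the strong Rayleigh property. We also solve the problem for any fixed combination of conjugacy classes when the number of variables is large. In particular, averaging over a fixed cycle type eventually preserves stability if and only if no two of its cycle lengths are odd multiples of a common integer $g\ge2$.
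\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Averaging over permutations is a basic operation in the geometry of polynomials. It underlies Grace's apolarity theorem and the classical composition theorems \cite{RS}, and it explains the negative dependence of the symmetric exclusion process \cite{BBL,Li}. Sums of polynomials generally do not inherit zero-free regions from their terms, so only special averages can be used for such purposes. In this paper we determine these averages in two natural families.

Let $H=\{z\in\CC:\Im z>0\}$. A polynomial in $z_1,\ldots,z_n$ is \emph{stable} if it has no zero in $H^n$. Throughout, $n\ge2$ and $\MA_n$ is the space of complex polynomials of degree at most one in each variable. The symmetric group $S_n$ permutes the variables, so $\CC[S_n]$ acts on $\MA_n$. We write $\PP_n$ for the semigroup of all $T\in\CC[S_n]$ whose coefficients sum to $1$ and which map stable elements of $\MA_n$ to stable ones. The transposition of $i$ and $j$ is denoted by $\tau_{ij}$.

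\begin{problem}\label{p1}
For which numbers $a_{ij}$ does $1-\sum_{i<j}a_{ij}(1-\tau_{ij})$ belong to $\PP_n$?
\end{problem}

\begin{problem}\label{p2}
Which averages over conjugacy classes, and which linear combinations of such averages, belong to $\PP_n$?
\end{problem}

Both problems have a probabilistic meaning. A random set $S\subseteq[n]=\{1,\ldots,n\}$ is \emph{strongly Rayleigh} if $\EE\prod_{i\in S}z_i$ is stable \cite{BBL}. Problem~\ref{p1} includes the question of which weighted graphs have the property that a single step of the exclusion chain preserves this class. Problem~\ref{p2} asks the same for conjugation-invariant shuffles, such as random transpositions \cite{DS} or random $k$-cycles.

The study of $\PP_n$ goes back to Ruelle's Grace-like polynomials \cite{Ru}, among which are the determinants $\det(Z-UWU^*)$ with $Z,W$ diagonal and $U$ unitary. Br\"and\'en and Wagner \cite{BW} identified Grace-like polynomials with stability preservers. They also proved that the average over a \emph{subgroup} preserves stability exactly when the subgroup is orbit homogeneous. Borcea, Br\"and\'en and Liggett \cite{BBL} showed that the lazy transpositions $1-p(1-\tau_{ij})$, $0\le p\le1$, lie in $\PP_n$. It follows that in continuous time the symmetric exclusion process preserves the strong Rayleigh property on every weighted graph. For recent work on generators of stability preserving semigroups see \cite{We}. These results do not decide Problems~\ref{p1} and~\ref{p2}.

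We solve Problem~\ref{p1} completely. The answer is much more rigid than in continuous time: the weights must have product form, and then Ruelle's determinants already supply all the examples. We solve Problem~\ref{p2} when the cycle types and their coefficients are fixed and $n$ is large. The answer is expressed by the zeros of one univariate polynomial. We also prove a transcendental counterpart, and versions of the Grace--Walsh--Szeg\H{o} theorem in which only a random set of variables is symmetrized. We do not solve Problem~\ref{p2} for each fixed $n$, and we do not describe all of $\PP_n$.

\section{Symbols and Statement of Results}\label{s1}

\subsection{The symbol}
If $T\in\CC[S_n]$ has coefficient sum $\eps$, then
\begin{equation}\label{diag}
(Tf)(t,\ldots,t)=\eps f(t,\ldots,t).
\end{equation}
For $\eps=0$ the polynomial $Tf$ is never stable. We therefore assume from now on that $\eps=1$. Then $T$ fixes the symmetric polynomials in $\MA_n$, so its rank is at least $n+1\ge3$.

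We use the multi-affine case of the characterization of stability preservers due to Borcea and Br\"and\'en \cite[Theorems 1.1 and 1.2]{BB}. Let $T$ be a linear operator on $\MA_n$ of rank at least $3$, and put $G_T(z,w)=T[\prod_i(z_i+w_i)]$.
\begin{itemize}
\item[(S1)] $T$ maps each stable polynomial to a stable one or to zero if and only if $G_T(z,w)$ is stable.
\item[(S2)] If $T$ is real, then it maps each real stable polynomial to a stable one or to zero if and only if $G_T(z,w)$ or $G_T(z,-w)$ is stable.
\end{itemize}
We also use Hurwitz' theorem on limits of zero-free analytic functions, and its standard consequence that differentiating a stable polynomial, or giving some variables real values, produces a stable polynomial or zero.

For $z\in H^n$ and $w\in(-H)^n$ define
$$
\Phi_T(z,w)=\frac{T[\prod_i(z_i-w_i)]}{\prod_i(z_i-w_i)},\qquad
\rho_{ij}=\frac{(z_i-z_j)(w_i-w_j)}{(z_i-w_i)(z_j-w_j)}.
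$$
By (S1) and \eqref{diag},
\begin{equation}\label{crit}
T\in\PP_n\quad\Longleftrightarrow\quad \Phi_T\neq0\text{ on }H^n\times(-H)^n.
\end{equation}
Hurwitz' theorem and \eqref{diag} show that $\PP_n$ is closed. The map $T\mapsto\Phi_T$ is linear on $\CC[S_n]$, and direct computation gives $\Phi_{1-\tau_{ij}}=\rho_{ij}$. For disjoint pairs the symbol of $\prod(1-\tau_{ij})$ is $\prod\rho_{ij}$. Each $\rho_{ij}$ is a cross-ratio, so it is invariant under M\"obius transformations. On the slice $w=-z$ we have
\begin{equation}\label{slice}
4\rho_{ij}=2-z_i/z_j-z_j/z_i.
\end{equation}
As $z_i/z_j$ ranges over $\CC\setminus(-\infty,0]$, the number $\rho_{ij}$ takes every value in $\CC\setminus[1,\infty)$.

\subsection{Algebraic and transcendental classifications}
Our first theorem answers Problem~\ref{p1}. We put $a_{ji}=a_{ij}$.

\begin{theorem}\label{tA}
Let $a_{ij}\in\CC$. Then $T=1-\sum_{i<j}a_{ij}(1-\tau_{ij})$ belongs to $\PP_n$ if and only if there are $c_1,\ldots,c_n\ge0$ such that
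$$
a_{ij}=c_ic_j\quad(i\neq j),\qquad c_1+\cdots+c_n\le2.
$$
\end{theorem}

\begin{corollary}\label{cA}
Let $a_{ij}\ge0$ and $\sum_{i<j}a_{ij}\le1$. Consider the Markov chain on subsets of $[n]$ that applies $\tau_{ij}$ with probability $a_{ij}$ and otherwise does nothing. It preserves the strong Rayleigh property if and only if the $a_{ij}$ are as in Theorem~\ref{tA}.
\end{corollary}

For instance, one may transpose two independent samples from any distribution on $[n]$. On the other hand, the chain on a connected graph that is not complete never preserves the strong Rayleigh property, however lazy it is.

Let $\mu=(\mu_1,\ldots,\mu_q)$ be a possibly empty list of integers $\mu_i\ge2$. For $n\ge\sum_i\mu_i$ let $K_{\mu,n}$ be the average of all permutations in $S_n$ whose nontrivial cycles have lengths $\mu_1,\ldots,\mu_q$. Define polynomials $L_k$ and $L_\mu$ by
\begin{equation}\label{Lk}
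L_k\Big(\frac{t}{(1+t)^2}\Big)=\frac{1+t^k}{(1+t)^k},\qquad L_\mu=\prod_iL_{\mu_i}.
\end{equation}
Equivalently, $L_k(x(1-x))=x^k+(1-x)^k$. The degree of $L_k$ is $\lfloor k/2\rfloor$.

\begin{theorem}\label{tB}
Fix finitely many numbers $b_\mu\in\CC$ with $\sum_\mu b_\mu=1$, and put
$$
T_n=\sum_\mu b_\mu K_{\mu,n},\qquad M=\sum_\mu b_\mu L_\mu .
$$
If all zeros of $M$ are simple and lie in $(1/4,\infty)$, then $T_n\in\PP_n$ for all large $n$. Otherwise $T_n\notin\PP_n$ for all large $n$.
\end{theorem}

\begin{corollary}\label{cB}
Fix $\mu$. For all large $n$ the following are equivalent:
\begin{enumerate}
\item $K_{\mu,n}\in\PP_n$;
\item applying a uniformly random permutation of type $\mu$ preserves the strong Rayleigh property;
\item the sum of $\prod_i(z_{\sigma(i)}-w_i)$ over all $\sigma\in S_n$ of type $\mu$ is nonzero whenever a circle or line strictly separates the $z_i$ from the $w_i$;
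\item there are no $i\ne j$ and $g\ge2$ such that $\mu_i$ and $\mu_j$ are both odd multiples of $g$.
\end{enumerate}
\end{corollary}

Thus every single cycle qualifies, as do the types $(3,2)$, $(4,2)$ and $(5,3)$. The types $(2,2)$, $(6,2)$ and $(9,3)$ do not.

The transcendental classification concerns functions of the central element
$$
\Omega_n=\sum_{i<j}(1-\tau_{ij}).
$$
By Lemma~\ref{central} below, $\Omega_n$ is diagonalizable on $\MA_n$ and the eigenvalues of $\Omega_n/(n+1)^2$ lie in $[0,1/4]$. Any function of it is therefore represented by a polynomial in $\Omega_n$.

\begin{theorem}\label{tC}
Let $\Lambda:[0,1/4]\to\CC$ be continuous, with $\Lambda(0)=1$. Then $\Lambda\big(\Omega_n/(n+1)^2\big)\in\PP_n$ for all $n$ if and only if
\begin{equation}\label{LP}
\Lambda(x)=e^{-ax}\prod_k(1-x/x_k),\qquad a\ge0,\quad x_k\ge1/4,\quad\sum_k1/x_k<\infty,
\end{equation}
where the product may be empty, finite or infinite.
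\end{theorem}

\section{Transposition Shuffles: Sufficiency}\label{s2}

\begin{lemma}\label{tube}
Let $c_i\ge0$ and $C=\sum_ic_i>0$. Then $\sum_{i<j}c_ic_j\rho_{ij}\notin[C^2/4,\infty)$ for all $z\in H^n$ and $w\in(-H)^n$.
\end{lemma}

\begin{proof}
Let $N_i$ be the symmetric $2\times2$ matrix of the quadratic form
$$
q_i(x,y)=\frac{(x-z_iy)(x-w_iy)}{z_i-w_i}.
$$
For real $x$ we have $1/q_i(x,1)=1/(x-z_i)-1/(x-w_i)\in H$, and also $1/q_i(1,0)\in H$. Hence $\Im N_i$ is negative definite, and the same holds for $N=\sum_ic_iN_i$. Diagonalize $\Re N$ and $\Im N$ by a common real congruence. This shows that $\det N$ is a positive multiple of a product of two numbers in $-H$, so $\det N\notin[0,\infty)$.

Now $\det N_i=-1/4$, and
$$
\det(N_i+N_j)-\det N_i-\det N_j
=\frac{z_iw_i+z_jw_j-\frac12(z_i+w_i)(z_j+w_j)}{(z_i-w_i)(z_j-w_j)}=\rho_{ij}-\frac12.
$$
Since $\det$ is a quadratic form, $\det N=\sum_{i<j}c_ic_j\rho_{ij}-C^2/4$.
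\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{tA}]
We have $\Phi_T=1-\sum_{i<j}c_ic_j\rho_{ij}$. If $C\le2$, this does not vanish, by Lemma~\ref{tube}. Apply \eqref{crit}.
\end{proof}

Taking all $c_i$ equal gives the factors from which our other preservers are built:
\begin{equation}\label{factor}
1-\Omega_n/\omega\in\PP_n\qquad\text{for all }\omega\ge n^2/4.
\end{equation}

\begin{remark}
This half of Theorem~\ref{tA} can also be read off from Ruelle's determinants \cite{Ru}. Take $U=I+(\zeta-1)vv^*$ with $|\zeta|=\|v\|=1$, which corresponds to $c_i=|\zeta-1||v_i|^2$. For reflections $U$ these determinants were studied by Drury \cite{Dr2} in connection with the Marcus--de Oliveira conjecture. The new part of Theorem~\ref{tA} is the converse.
\end{remark}

\section{Transposition Shuffles: Necessity}\label{s3}

In this section $T=1-\sum_{i<j}a_{ij}(1-\tau_{ij})$ belongs to $\PP_n$. Thus
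$$
R=\sum_{i<j}a_{ij}\rho_{ij}
$$
omits the value $1$ on $H^n\times(-H)^n$.

\begin{lemma}\label{tetrad}
All $a_{ij}$ are nonnegative, and $a_{ij}a_{kl}=a_{il}a_{kj}$ whenever $i,j,k,l$ are distinct.
\end{lemma}

\begin{proof}
The linear form $Tz_i=\sum_j\beta_jz_j$ is stable, with $\sum_j\beta_j=1$ and $\beta_j=a_{ij}$ for $j\neq i$. Setting all variables but $z_j$ equal to $\pm1$ shows that both $\beta_jz_j\pm(1-\beta_j)$ are stable. Hence $\beta_j$ is real. If $\beta_j\beta_l<0$, the specialization $\beta_jz_j+\beta_lz_l$ has a zero in $H^2$. So all $\beta_j$ are nonnegative.

Next fix $t\in\RR^n$, and substitute $z_i=t_i-\eps/s_i$ and $w_i=t_i+\eps/s_i$, where $s\in H^n$ and $\eps>0$. As $\eps\to0$,
$$
4\eps^2(R-1)\longrightarrow\sum_{i<j}a_{ij}(t_i-t_j)^2s_is_j
$$
locally uniformly. The limit is therefore stable or zero. Choose $t_i=t_k=1$ and $t_j=t_l=0$, and set all variables other than $s_i,s_j,s_k,s_l$ equal to zero. Then
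$$
s_i(a_{ij}s_j+a_{il}s_l)+s_k(a_{kj}s_j+a_{kl}s_l)
$$
is stable or zero. If $a_{ij}a_{kl}\ne a_{il}a_{kj}$, this polynomial vanishes when $s_i/s_k$ is the image of $s_j/s_l$ under a certain real M\"obius transformation. Such a transformation takes nonreal numbers to nonreal numbers, and every nonreal number is a quotient of two points of $H$. This gives a zero in $H^4$, a contradiction.
\end{proof}

\begin{lemma}\label{grad}
Regard $R$ as a function of $z$ by means of \eqref{slice}. If $x\in(\RR\setminus\{0\})^n$ and $R(x)=1$, then $\partial_iR(x)\,\partial_jR(x)\ge0$ for all $i,j$.
\end{lemma}

\begin{proof}
Suppose that the product is negative. Fix the variables other than $z_i,z_j$ at their values in $x$. The stable polynomial $z_1\cdots z_n(1-R)$ then becomes a nonzero, hence stable, polynomial in $z_i,z_j$. Near $(x_i,x_j)$ its zero set is a graph $z_i=\psi(z_j)$ with $\psi'(x_j)>0$. For small $\eps>0$ both $x_j+\sqrt{-1}\,\eps$ and its image under $\psi$ lie in $H$, a contradiction.
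\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{tA}]
Let $G$ be the graph with edges $\{i,j\}$ for which $a_{ij}>0$. By Lemma~\ref{tetrad}, two disjoint edges of $G$ span a complete graph on four vertices. So either $G$ contains a triangle, or all its edges have a common vertex.

\emph{Case 1: all edges contain the vertex $1$.} Suppose that there are two edges, say $a_{12},a_{13}>0$. Put $z_i=-1$ for $i\ne2,3$ in \eqref{slice}. Then
$$
4R=a_{12}(2+z_2+1/z_2)+a_{13}(2+z_3+1/z_3).
$$
Choose $z_2>1$ so large that the first term exceeds $4$. The second term takes all negative values for $z_3\in(-1,0)$, so we can arrange $R=1$. At this point $\partial_2R>0>\partial_3R$, contrary to Lemma~\ref{grad}.

Hence we may assume that $a_{12}$ is the only possibly nonzero weight. Since $\rho_{12}$ takes all values in $(0,1)$, we have $a_{12}\le1$. Take $c_1=c_2=\sqrt{a_{12}}$ and all other $c_i=0$.

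\emph{Case 2: $G$ contains the triangle $123$.} There are $c_1,c_2,c_3>0$ with $a_{ij}=c_ic_j$ on this triangle. For $l>3$ put $c_l=a_{1l}/c_1$. Lemma~\ref{tetrad} gives
$$
a_{1l}a_{23}=a_{2l}a_{13}=a_{3l}a_{12},\qquad a_{kl}a_{12}=a_{1k}a_{2l}\qquad(k,l>3,\ k\ne l).
$$
Therefore $a_{ij}=c_ic_j$ for all $i\ne j$. Renumber so that $c_1\ge c_2\ge\cdots$, whence $c_3>0$. Suppose that $C=\sum_ic_i>2$.

If $c_1\le C/2$, there are complex numbers $e_i$ of modulus one with $\sum_ic_ie_i=0$. Choose $r\in(0,1)$ with $r+1/r=C$, and put $z_i=re_i$ and $w_i=-e_i/r$. Then $\rho_{ij}=|e_i-e_j|^2/C^2$, so
$$
R=\frac{C^2-|\sum_ic_ie_i|^2}{C^2}=1.
$$
The unit circle separates the $z_i$ from the $w_i$. A M\"obius transformation moves these points into $H$ and $-H$ without changing $R$, a contradiction.

If $c_1>C/2$, we use \eqref{slice}, which gives
$$
4R=C^2-AB,\qquad A=\sum_ic_iz_i,\quad B=\sum_ic_i/z_i.
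$$
Put $z_i=-1$ for $i\neq2,3$. Put $z_2=e^{\theta}$ and $z_3=e^{-\theta'}$, where $\theta,\theta'\ge0$ are linked by $c_2\sinh\theta=c_3\sinh\theta'$. Then
$$
A=B=c_2\cosh\theta+c_3\cosh\theta'-(C-c_2-c_3).
$$
This is negative at $\theta=0$ and tends to infinity with $\theta$. Choose $\theta>0$ with $A=\sqrt{C^2-4}$, so that $R=1$. The derivatives $4\,\partial_iR=-c_iA(1-z_i^{-2})$ have opposite signs for $i=2,3$. This contradicts Lemma~\ref{grad}.
\end{proof}

\section{Strongly Rayleigh Measures}\label{s4}

The counterexamples of \S\ref{s3} need not have nonnegative coefficients. The next proposition shows that this makes no difference. Together with Theorem~\ref{tA} it proves Corollary~\ref{cA}.

\begin{proposition}\label{SR}
A convex combination $T$ of permutations preserves the strong Rayleigh property if and only if $T\in\PP_n$.
\end{proposition}

\begin{proof}
Sufficiency is clear. For the converse, write $\mathbf1=(1,\ldots,1)$ and let $g\in\MA_n$ be real and stable. For $t\in H$, the value of $\partial_ig/g$ at $t\mathbf1$ is either zero or of the form $1/(t-\zeta)$ with $\zeta\notin H$. So this real rational function of $t$ has nonpositive imaginary part on $H$, and modulus at most $1/\Im t$. It is therefore a sum $\sum_k\gamma_k/(t-t_k)$ with $\gamma_k\ge0$ and $t_k\in\RR$. In particular it is nonnegative for large real $t$.

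Apply this to a real stable $f\in\MA_n$ and to all its nonzero partial derivatives. For large $t$, all nonzero coefficients of $f(z+t\mathbf1)$ then have the same sign. Thus $f(z+t\mathbf1)$ is a multiple of the generating polynomial of a strongly Rayleigh measure. Since $T$ commutes with translation by $t\mathbf1$, the polynomial $Tf$ is stable.

By (S2), one of $G_T(z,w)$ and $G_T(z,-w)$ is stable. The second vanishes at $z=w=t\mathbf1$, by \eqref{diag}. So the first is stable, and $T\in\PP_n$.
\end{proof}

\section{Conjugacy Classes}\label{s5}

\subsection{Central elements}
Write $(x)_l=x(x-1)\cdots(x-l+1)$. For $T\in\CC[S_n]$ let $\chi_T(t)$ be the polynomial whose coefficient of $t^j$ is the trace of $T$ on the homogeneous part of $\MA_n$ of degree $j$. A permutation with cycle lengths $k_1,k_2,\ldots$, fixed points included, has $\chi=\prod_i(1+t^{k_i})$.

For $j\le n/2$, the parts of degrees $j$ and $n-j$ are both isomorphic to $V_0\oplus\cdots\oplus V_j$. Here $V_i$ is the irreducible module of shape $(n-i,i)$; this is Young's rule \cite{Sa}. A central element $T$ therefore acts on $V_j$ by the scalar
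\begin{equation}\label{eig}
\lambda_j(T)=\frac{[t^j]\,(1-t)\chi_T(t)}{\dim V_j},\qquad
\dim V_j=\frac{n!\,(n+1-2j)}{j!\,(n+1-j)!}.
\end{equation}
In particular $\chi_T$ determines the action of $T$ on $\MA_n$. We identify elements that have the same action.

For $0\le l\le n/2$, let $D_l$ be the average of $\prod_{k=1}^l\frac12(1-\tau_{i_kj_k})$ over all choices of $l$ disjoint pairs.

\begin{lemma}\label{central}
We have $\chi_{D_l}(t)=t^l(1+t)^{n-2l}$, $\lambda_j(\Omega_n)=j(n+1-j)$, and
\begin{equation}\label{Dl}
D_l=\frac1{(n)_{2l}}\prod_{i=0}^{l-1}\big(\Omega_n-i(n+1-i)\big).
\end{equation}
\end{lemma}

\begin{proof}
Each pair contributes the factor $\frac12\big((1+t)^2-(1+t^2)\big)=t$ to $\chi_{D_l}$. By \eqref{eig},
$$
\lambda_j(D_l)=\frac{\binom{n-2l}{j-l}-\binom{n-2l}{j-l-1}}{\dim V_j}=\frac{(j)_l\,(n+1-j)_l}{(n)_{2l}}.
$$
Now use $\Omega_n=(n)_2D_1$ and $(j-i)(n+1-j-i)=j(n+1-j)-i(n+1-i)$.
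\end{proof}

Every central element acts as a linear combination of the $D_l$, because the eigenvalues $j(n+1-j)$, $0\le j\le n/2$, are distinct.

\begin{lemma}\label{test}
Let $T=\sum_lM_lD_l$ with $M_0=1$, and let $m=\lceil n/2\rceil$. If $T\in\PP_n$, then all zeros of
$$
F_T(y)=\sum_lM_l\,\frac{(m)_l}{(m-\frac12)_l}\,y^l
$$
lie in $[1/4,\infty)$.
\end{lemma}

\begin{proof}
Split $[n]$ into blocks of sizes $m$ and $n-m$, and let $(z_i,w_i)$ be constant on each block. Then $\rho_{ij}=0$ within a block. Across the blocks $\rho_{ij}$ has a common value $\rho$, which can be any number outside $[1,\infty)$. The probability that $l$ random disjoint pairs all join the two blocks is $2^l(m)_l(n-m)_l/(n)_{2l}$. For both parities of $n$ we obtain
\begin{equation}\label{two}
\Phi_{D_l}=\frac{(m)_l(n-m)_l}{(n)_{2l}}\,\rho^l=\frac{(m)_l}{(m-\frac12)_l}\Big(\frac\rho4\Big)^l .
\end{equation}
Hence $\Phi_T=F_T(\rho/4)$, and \eqref{crit} applies.
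\end{proof}

\subsection{Proof of Theorem~\ref{tB}}
Write $M(y)=\sum_lM_ly^l$, so that $M_0=1$. By \eqref{Lk},
$$
\chi_{T_n}(t)=(1+t)^nM\big(t/(1+t)^2\big).
$$
Lemma~\ref{central} now gives $T_n=\sum_lM_lD_l$.

Suppose first that the zeros of $M$ are simple and lie in $(1/4,\infty)$. Then $M$ is real. By \eqref{Dl} we have $T_n=M^{[n]}(\Omega_n/n^2)$, where
$$
M^{[n]}(y)=\sum_l\frac{M_l}{(n)_{2l}}\prod_{i=0}^{l-1}\big(n^2y-i(n+1-i)\big).
$$
These real polynomials have the same degree as $M$, take the value $1$ at $0$, and converge to $M$. For large $n$ their zeros $y_k$ are therefore real and exceed $1/4$. Thus $T_n=\prod_k\big(1-\Omega_n/(n^2y_k)\big)$, which belongs to $\PP_n$ by \eqref{factor}.

For the converse put $F_n=F_{T_n}$. By Lemma~\ref{test} it is enough to find, for every large $n$, a zero of $F_n$ outside $[1/4,\infty)$. Since $F_n\to M$, Hurwitz' theorem provides one if $M$ has such a zero. It remains to consider a zero $y_0\ge1/4$ of $M$, of multiplicity $e$, where either $e\ge2$ or $y_0=1/4$.

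Let $\Gamma$ and $\Gamma_m$ be independent gamma variables with shapes $\frac12$ and $m+\frac12$, and put $X=1+\Gamma/\Gamma_m$. Then $1/X$ has the beta distribution with parameters $(m+\frac12,\frac12)$. Hence $\EE X^l=(m)_l/(m-\frac12)_l$ for $l\le m$, and
$$
F_n(y)=\EE\,M(yX).
$$
As $m\to\infty$, each moment of $m(X-1)$ converges to the corresponding moment of $\Gamma$. Write $M(y_0(1+v))=\sum_{k\ge e}\gamma_kv^k$, with $\gamma_e\neq0$. Since $m\big((1+u/m)X-1\big)=uX+m(X-1)$, we get
$$
m^eF_n\big(y_0(1+u/m)\big)\longrightarrow\gamma_e\,\EE(u+\Gamma)^e
$$
locally uniformly in $u\in\CC$.

The mean and the variance of $\Gamma$ are both $\frac12$. If $e\ge2$, then with $v=u+\frac12$ we have
$$
\EE(u+\Gamma)^e=v^e+\tfrac12\tbinom e2v^{e-2}+\cdots .
$$
The squares of the zeros of this polynomial in $v$ have negative sum, so some zero is nonreal. By Hurwitz' theorem $F_n$ has a nonreal zero for all large $n$.

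If $e=1$ and $y_0=1/4$, the limit vanishes at $u=-\frac12$. Then $F_n$ has a zero of real part less than $1/4$ for all large $n$. This completes the proof. \qed

\begin{proof}[Proof of Corollary~\ref{cB}]
Proposition~\ref{SR} gives (1)$\Leftrightarrow$(2). A M\"obius transformation that keeps the points finite multiplies the sum in (3) by a nonzero factor, so \eqref{crit} gives (1)$\Leftrightarrow$(3).

By \eqref{Lk}, the zeros of $L_k$ are the numbers $1/(2+2\cos\theta)$, where $e^{\pm\sqrt{-1}\,\theta}$ runs through the pairs of zeros of $1+t^k$ other than $-1$. They are simple and exceed $1/4$. By Theorem~\ref{tB}, condition (1) holds for large $n$ exactly when no two of the polynomials $1+t^{\mu_i}$ have a common zero other than $-1$. Let $g=\gcd(a,b)$. The greatest common divisor of $1+t^a$ and $1+t^b$ is $1+t^g$ if $a/g$ and $b/g$ are both odd, and is $1$ otherwise. This gives (1)$\Leftrightarrow$(4).
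\end{proof}

\section{Transcendental Classification}\label{s6}

We use a classical theorem of Laguerre and P\'olya \cite[Chapter VIII]{Le}. If polynomials with only positive zeros, and with value $1$ at the origin, converge locally uniformly on $\CC$, then their limit is of the form $e^{-ax}\prod_k(1-x/x_k)$ with $a\ge0$, $x_k>0$ and $\sum_k1/x_k<\infty$.

\begin{proof}[Proof of Theorem~\ref{tC}]
A function of the form \eqref{LP} is a limit of finite products of factors $1-x/x_k$ with $x_k\ge1/4$. Since $\PP_n$ is a closed semigroup, sufficiency follows from \eqref{factor}.

For necessity let $n=2m$, $T=\Lambda\big(\Omega_n/(n+1)^2\big)$ and $F_m=F_T$. Fix $y\in[0,1/4]$. Identify $\MA_n$ with $(\CC^2)^{\otimes n}$, and choose unit vectors $\xi,\eta\in\CC^2$ with $|\langle\xi,\eta\rangle|^2=1-4y$. Put $v=\xi^{\otimes m}\otimes\eta^{\otimes m}$.

The expectation of $1-\tau_{ij}$ in the state $v$ is $0$ within a block and $4y$ across the blocks. These expectations multiply over disjoint pairs. The computation \eqref{two} therefore gives
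$$
\langle v,D_lv\rangle=\frac{(m)_l}{(m-\frac12)_l}\,y^l,\qquad\text{so}\qquad F_m(y)=\langle v,Tv\rangle .
$$
By \eqref{Dl} with $l=1,2$,
$$
\langle v,\Omega_nv\rangle=4m^2y,\qquad\langle v,\Omega_n(\Omega_n-n)v\rangle=16m^2(m-1)^2y^2 .
$$
Thus the spectral measure at $v$ of the self-adjoint operator $\Omega_n/(n+1)^2$ has mean tending to $y$ and variance tending to $0$. It follows that $F_m(y)\to\Lambda(y)$ for all $y\in[0,1/4]$.

By Lemma~\ref{test}, $F_m(y)=\prod_k(1-y/y_{m,k})$ with $y_{m,k}\ge1/4$. Put $s_m=\sum_k1/y_{m,k}$. On $[0,1/4]$ we have $0\le F_m(y)\le e^{-s_my}$. Since $\Lambda$ does not vanish near $0$, the sequence $(s_m)$ is bounded. On $\CC$ we have $|F_m(y)|\le e^{s_m|y|}$, so by Vitali's theorem the $F_m$ converge locally uniformly. The limit has the form stated above, and its zeros lie in $[1/4,\infty)$ by Hurwitz' theorem.
\end{proof}

\section{Related Results}\label{s7}

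For $A\subseteq[n]$ let $\Sym_A$ be the average of all permutations of $A$. The Grace--Walsh--Szeg\H{o} theorem says that $\Sym_A\in\PP_n$. The factors \eqref{factor} allow us to average over $A$ as well, with no assumption that $n$ is large.

\begin{theorem}\label{tD}
Let $k_1,\ldots,k_q\le(n+1)/2$ be positive integers. Let $A$ be the union of independent, uniformly random subsets of $[n]$ of sizes $k_1,\ldots,k_q$. Then $\EE\Sym_A\in\PP_n$.
\end{theorem}

In particular one may symmetrize a sample of any size drawn with replacement, or a sample of size at most $(n+1)/2$ drawn without replacement. The proof locates zeros by a standard comparison of moduli; compare \cite{PS}.

\begin{proof}
Put $\pi(j)=\Pr(A\cap[j]=\emptyset)$. We claim that for every random set with an $S_n$-invariant law,
\begin{equation}\label{block}
\lambda_j(\EE\Sym_A)=\frac{(n+1-j)\,\pi(j)-j\,\pi(n+1-j)}{n+1-2j},
\end{equation}
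where the second term is absent for $j=0$. By linearity we may assume that $|A|=k$ is constant. Then $\pi(j)=(n-j)_k/(n)_k$. Counting orbits on $j$-subsets gives $\chi(t)=(1+t+\cdots+t^k)(1+t)^{n-k}$. So \eqref{eig} yields
$$
\lambda_j=\frac{\binom{n-k}{j}-\binom{n-k}{j-k-1}}{\dim V_j}=\frac{(n+1-j)_{k+1}-(j)_{k+1}}{(n+1-2j)\,(n)_k},
$$
which is \eqref{block}.

For the set in the theorem, $\pi(j)=\prod_i(n-j)_{k_i}/(n)_{k_i}$. Put $h=(n+1)/2$ and $s=h-j$. Then \eqref{block} reads
$$
\lambda_j=\frac{\varphi(s)-\varphi(-s)}{2s},\qquad\varphi(s)=(s+h)\prod_i\frac{(s+h-1)_{k_i}}{(n)_{k_i}}.
$$
The zeros of $\varphi$ are real and nonpositive, and one of them is negative. Hence $|\varphi(s)|>|\varphi(-s)|$ for $\Re s>0$, and the even polynomial $(\varphi(s)-\varphi(-s))/2s$ has all its zeros on the imaginary axis. As a polynomial in $\lambda_j(\Omega_n)=h^2-s^2$, it has value $1$ at $0$ and all its zeros in $[h^2,\infty)$. So $\EE\Sym_A$ is a product of factors \eqref{factor}.
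\end{proof}

Lazy transpositions do not generate $\PP_n$, even if limits and convex combinations are allowed. Examples of this kind coming from unitary matrices are due to Drury \cite{Dr1}. The extreme factor in \eqref{factor} admits a short verification.

\begin{proposition}
For $n\ge5$, the element $T=1-4\Omega_n/n^2$ of $\PP_n$ does not act on $\MA_n$ as a convex combination of permutations.
\end{proposition}

\begin{proof}
If $i,j,k,l$ are distinct, the coefficient of $z_kz_l$ in $T(z_iz_j)$ is zero. A permutation that moves at least four points maps some pair to a disjoint pair, so it could not occur in the combination. The trace of $T$ on linear forms would then be at least $n-3$. But this trace is $n-4+4/n<n-3$.
\end{proof}

\section{Further Directions}

The following questions are not settled here.
\begin{itemize}
\item[(i)] Solve Problem~\ref{p2} for each fixed $n$. In particular, does the average over all $k$-cycles belong to $\PP_n$ for all $k\le n$?
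\item[(ii)] Does Theorem~\ref{tD} hold without the restriction $k_i\le(n+1)/2$? The factors \eqref{factor} alone do not suffice for this. For $q=1$ and $k_1$ near $n$, the operator annihilates several of the modules $V_j$ on which no such factor vanishes.
\item[(iii)] Extend Theorem~\ref{tA} to elements supported on permutations that move at most $k$ points, for fixed $k\ge3$.
\end{itemize}

\end{document}
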